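# DEPTH-RESOLVED DETERMINATION OF THE EFFECT OF Mn INTERSTITIALS ON THE LATTICE PARAMETER OF Ga$_{1-x}$Mn$_x$As

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The expansion of Ga$_{1-x}$Mn$_x$As by interstitial Mn (Mn$_I$) has been evaluated by treating the epilayer as uniform or by fitting a few sublayers. We prove that, in kinematical X-ray diffraction theory, the (002) and (004) intensity scans of one pseudomorphic epilayer uniquely determine both the lattice parameter and the Mn$_I$ concentration as functions of depth. No profile shape is assumed, and neither is Vegard's law. If the small chemical contrast of the (004) reflection is neglected, the substitutional Mn and antisite contents need not be known to obtain the expansion. In that case we also bound the error in the profiles linearly by the error in the scans, and express the expansion coefficient in closed form through the thickness fringes. The work is theoretical and reports no new measurements.

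## I. INTRODUCTION

Low temperature annealing raises the Curie temperature of Ga$_{1-x}$Mn$_x$As by driving Mn$_I$ donors to the surface [1,2]. Kuryliszyn-Kudelska *et al.* [3] showed by X-ray diffraction (XRD) that it also lowers the lattice parameter. They assigned one lattice parameter to each layer and took the Mn$_I$ content from ion channeling on similar samples. The contraction was about half of that given by the predicted expansion coefficient $\beta=\partial a/\partial x_{int}=1.05$ Å [4].

A later calculation gave $\beta=0.48$ Å [5]. Experiments gave $0.6\pm0.2$ Å with the help of Hall data [6], and $0.4\pm0.2$ Å with the help of standing-wave fluorescence [7]. Glas *et al.* [8] showed that the weak (002) reflection is a sensitive measure of Mn$_I$, and Horák *et al.* [9,10] obtained Mn$_I$ concentrations by fitting several XRD scans. For a partly depleted film they resolved two sublayers, and noted that more would make the fit ambiguous [10].

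Part of such an ambiguity could be intrinsic, because XRD does not record phases. Reflecting complex zeros of the scattering amplitude changes the object without changing the intensity [11,12]. This produces equivalent strain and damage profiles [13], which Nikulin proposed to distinguish by using two wavelengths [14]. For discrete signals, knowing the modulus of the object removes the ambiguity in almost all cases [15]. Goncharsky and Stepanov [16] studied the uniqueness of the strain profile from a single rocking curve. We know that paper only from its abstract, and our single-scan statement, Theorem 2(a), may overlap with it.

Our aim is to settle the joint problem, in which the lattice parameter and the Mn$_I$ concentration are two independent unknown functions of depth. We are not aware of an earlier uniqueness or stability result for this problem.

## II. DESCRIPTION OF THE EPILAYERS AND THEORETICAL RESULTS

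Consider a laterally uniform, pseudomorphic layer on GaAs (001), occupying depths $0\le z\le t$. The concentrations $x_{sub}$ of substitutional Mn and $y$ of As antisites are constant. The interstitials occupy the As-coordinated site, which is the prevalent one [7,8], with concentration $x_{int}=x(z)$. We describe the perpendicular lattice parameter $a_\perp(z)$ by

$$\kappa(z)=4\pi\left(\frac1{a_0}-\frac1{a_\perp(z)}\right),\qquad \varphi(z)=\int_0^z\kappa\,dz',\qquad \Phi=\varphi(t),$$

where $a_0$ is the lattice parameter of GaAs. We require only that $\kappa$ be integrable and $x$ absolutely continuous.

Let $n=1$ denote the (002) reflection and $n=2$ the (004). In units of $4f_{Mn}$, the structure factor is $r_n$ in the substrate and $F_n(z)=r_n+d_n+x(z)$ in the layer [8], where

$$r_n=\frac{f_{Ga}+(-1)^nf_{As}}{f_{Mn}},\qquad d_n=\frac{x_{sub}(f_{Mn}-f_{Ga})+y(f_{As}-f_{Ga})}{f_{Mn}}.\tag{1}$$

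We use the standard kinematical amplitude [17]. We neglect local atomic displacements and the differences in cell volume, refraction and absorption between layer and substrate. Put

$$\psi_n(z)=\frac{F_n(z)}{r_n}e^{-in\varphi(z)}\quad(z\le t),\qquad \psi_n(z)=e^{-in\Phi}\quad(z>t),\tag{2}$$

and define the transform $H[\psi](p)=p\int_0^\infty\psi e^{-pz}dz$. The $\omega/2\theta$ intensity, divided by that of a bare substrate, is

$$J_n(q)=|H_n(\mu_n+iq)|^2,\qquad H_n=H[\psi_n].$$

Here $q$ is the distance from the substrate reciprocal lattice point, and $\mu_n\ge0$ is the absorption coefficient divided by the sine of the Bragg angle. With $D_n=d_n+x(t)$, integration by parts gives

$$H_n(p)=\frac{F_n(0)}{r_n}-\frac{D_n}{r_n}e^{-in\Phi-pt}+\int_0^t\psi_n'\,e^{-pz}dz.\tag{3}$$

We call a layer *admissible* if $0.02\le x_{sub}\le0.15$, $0\le y\le x_{sub}/2$ and $0\le x(z)\le0.04$. This range covers the concentrations reported in Refs. [3] and [10]. Table 1 lists the scattering factors.

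**Table 1.** Scattering factors for Cu K$\alpha$ radiation, including dispersion [18], and the constants of Eq. (1).

| | (002) | (004) |
|---|---|---|
| $f_{Ga}$ | $24.47+0.78i$ | $18.45+0.78i$ |
| $f_{As}$ | $26.22+1.01i$ | $20.15+1.01i$ |
| $f_{Mn}$ | $19.27+2.81i$ | $13.71+2.81i$ |
| $r_n$ | $-0.091+0.001i$ | $2.73-0.43i$ |
| $\partial d_n/\partial x_{sub}$ | $-0.249+0.142i$ | $-0.303+0.210i$ |
| $\partial d_n/\partial y$ | $0.091-0.001i$ | $0.122-0.008i$ |

The proofs use these numbers only through the following properties of admissible layers.

- **(C1)** $\mathrm{Re}\,F_1<0$ and $\mathrm{Im}\,F_1>0>\mathrm{Im}\,F_2$. Also $|\Delta x|<|\mathrm{Re}\,r_1|$, where $\Delta x=x(0)-x(t)$.
- **(C2)** $|F_n(0)|>|D_n|$. Indeed $|F_1|>0.05>|D_1|$, and $|F_2|>2.6$ while $|D_2|<0.1$.
- **(C3)** $\mathrm{Im}\,d_1\ne0$, and $\mathrm{Re}(d_1-d_2)=0.054x_{sub}-0.031y\ne0$.
- **(C4)** $(2D_2-D_1)/(2r_2-r_1)$ is not real. Its imaginary part is a positive multiple of $1.24x_{sub}+0.05y+0.86x(t)$.

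**Theorem 1.** *Let two admissible layers have the same $x_{sub}$ and $y$. If their (002) scans agree on an interval of $q$, and so do their (004) scans, then they have the same thickness, the same $x(z)$ and, almost everywhere, the same $a_\perp(z)$.*

In practice $x_{sub}$ and $y$ are poorly known. They change $F_2$ by only about 1% in the samples of Ref. [3], so it is natural to set $F_2=r_2$. In this approximation they need not be known.

**Theorem 2.** *Set $F_2=r_2$, and suppose that $\kappa(z)$ has a nonzero limit $\kappa(t)$ at the interface.*

*(a) The (004) scan on any interval determines $\kappa$ among all integrable profiles of any finite thickness.*

*(b) The two scans together determine $t$ and $F_1(z)$ among all admissible layers, whatever their $x_{sub}$ and $y$. In particular they determine $x(z)-x(z')$ for all depths $z,z'$.*

The next result concerns imperfect data. Tildes refer to a second layer, $\|\cdot\|$ is the $L^2$ norm in $z$ or in $q$, and $\langle q\rangle=(1+q^2)^{1/2}$ in a fixed unit of length.

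**Theorem 3.** *Set $F_2=r_2$. Consider the admissible layers of thickness $t$ for which the magnitudes and total variations of $\kappa$ and $dx/dz$ do not exceed fixed bounds. For each such layer with $\kappa(t)\neq0$ there is a constant $C$ such that every other layer of the class satisfies*

$$\|\tilde\kappa-\kappa\|+\|\tilde F_1-F_1\|\le C\left(\|\tilde J_2-J_2\|+\|(\tilde J_1-J_1)/\langle q\rangle\|\right).\tag{4}$$

*If the norms on the right are restricted to $|q|\le Q$, the bound holds with an added term $C'Q^{-1/2}$.*

The proofs are given in Appendices 1–3.

The relaxed lattice parameter follows at each depth from the vanishing of the normal stress, $C_{11}\varepsilon_\perp+2C_{12}\varepsilon_\parallel=0$:

$$a(z)=\frac{a_\perp(z)+2(C_{12}/C_{11})a_0}{1+2C_{12}/C_{11}}.\tag{5}$$

The pairs $(x(z),a(z))$ trace out the dependence of the lattice parameter on the Mn$_I$ concentration. Under Theorem 2 the origin of $x$ is left open, which does not affect the slope.

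The mean slope across the layer can be read directly from the fringes. Let $F_2=r_2$ and let $\kappa$ be absolutely continuous. Apply the Riemann–Lebesgue lemma to Eq. (3), after one more integration by parts for $n=2$. For $|q|\to\infty$ this gives

$$J_1=|r_1|^{-2}\left|F_1(0)-D_1e^{-\mu_1t}e^{-i(qt+\Phi)}\right|^2+o(1),\tag{6}$$

$$J_2=1-\frac4q\left[\kappa(0)-\kappa(t)e^{-\mu_2t}\cos(qt+2\Phi)\right]+o(1/q).\tag{7}$$

Equation (7) yields $\kappa(0)$, $\kappa(t)$ and $t$. The total phase $\Phi$ is fixed by Theorem 2(a); its appearance in the fringe positions is familiar [19].

In Eq. (6), the two envelopes of $|r_1|J_1^{1/2}$ tend to $|F_1(0)|\pm e^{-\mu_1t}|D_1|$. The values at $qt+\Phi=2\pi k$, with $k$ an integer, then give $\mathrm{Re}(\overline{F_1(0)}D_1)$. We therefore know

$$|F_1(0)-D_1|=|r_1+\Delta x|,$$

from which $x_{sub}$ and $y$ have cancelled. By (C1) this fixes $\Delta x$. With $\Delta\kappa=\kappa(0)-\kappa(t)$ and $\Delta x\ne0$,

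$$\beta=\frac{a(0)-a(t)}{\Delta x}=\frac{C_{11}}{C_{11}+2C_{12}}\;\frac{a_\perp(0)\,a_\perp(t)}{4\pi}\;\frac{\Delta\kappa}{\Delta x}.\tag{8}$$

When absorption is negligible ($\mu_nt\approx0.01$ at 100 nm), it suffices to sample each scan at the *nodes* $q=(2\pi k-n\Phi)/t$. There

$$J_1\to|1+\Delta x/r_1|^2,\qquad q\,(J_2-1)\to-4\Delta\kappa.\tag{9}$$

For a uniform layer, Eq. (3) gives $J_1=J_2=1$ exactly at all nodes with $k\ne0$.

## III. DISCUSSION

The theorems replace the comparison of two layer averages made in Refs. [3,6,7] by a relation between two depth profiles, both fixed by XRD alone. One non-uniform layer determines $a(x_{int})$ over the whole range of concentrations that it contains, so Vegard's law can be tested rather than assumed. A uniform layer supplies only one point. For two pieces of one wafer, however, the difference of $F_1$ equals the difference of $x_{int}$ at each height above the interface. An as-grown and an annealed piece thus give $\beta$ whether or not they are uniform.

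Within the kinematical model, the ambiguity met in Ref. [10] is therefore not inherent in the loss of phase. By Theorem 3, any profile of the stated class that fits the scans closely over a wide range must be close to the true one.

Two points in Ref. [3] can now be revisited. The first is the inference that a symmetric layer peak excludes a strain gradient. Take constant $F_n$ and no absorption, and let $\kappa-\Phi/t$ be odd about the midplane, as it is for a linear gradient. Then $\varphi-\Phi z/t$ is even about the midplane, and the intensity from the layer alone is exactly symmetric about its center. Equation (9) provides a test that does detect such a gradient.

The second point is the conversion to relaxed lattice parameters. Equation (1) of Ref. [3] has $C_{11}/(C_{11}+2C_{12})$ where Eq. (5) requires $C_{12}/C_{11}$. Correcting this raises the annealing-induced contractions by 7.9% (Table 2). With the estimate of Ref. [3] that annealing removed $x_{int}=0.007$ from the $x_{sub}=0.083$ sample, we find $\beta=0.56$ Å. This agrees with Refs. [6,7] and is close to the prediction of Ref. [5], but it retains the uncertainty of the channeling estimate.

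**Table 2.** Relaxed lattice parameters (Å) recalculated from the $a_\perp$ values of Ref. [3], with $C_{12}/C_{11}=0.4506$.

| $x_{sub}$ | as-grown | annealed | decrease | decrease in Ref. [3] |
|---|---|---|---|---|
| 0.027 | 5.66186 | 5.66127 | 0.00059 | 0.00055 |
| 0.062 | 5.66970 | 5.66769 | 0.00201 | 0.00186 |
| 0.083 | 5.67548 | 5.67155 | 0.00393 | 0.00364 |

The same sample shows the size of the signals in Eq. (9). Its mean residual $x_{int}$ was estimated as 0.007. Suppose that annealing emptied the surface and left $x$ increasing with depth, so that $\Delta x\le-0.007$. The distant (002) nodes then lie at least 16% above the bare-substrate intensity. For $\beta=0.56$ Å, the leading term of $|J_2-1|$ at the (004) nodes is at least about $0.12\ \mathrm{nm}^{-1}/|q|$. Both deviations vanish if the layer stayed uniform.

These results have limits. Without new scans we cannot narrow the experimental error bar on $\beta$. The constant in Eq. (4) is not explicit, and the (002) fringes are weak. Dynamical scattering, surface roughness and a chemically distinct buffer lie outside the model, and roughness will matter most for the distant fringes. Finally, if Ga-coordinated interstitials are present, the (002) reflection measures the excess of As-coordinated ones over them [8].

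## APPENDIX 1: METHOD OF COMPARING TWO LAYERS WITH THE SAME SCAN

Lemma 1 is a form of the known zero-reflection argument [11,12]. Lemma 2 converts it into conditions at the two faces of the layer. We drop the index $n$, and "the line" means $\mathrm{Re}\,p=\mu$.

**Lemma 1.** *(i) If $\tilde J=J$ on an interval, then $\tilde H=RH$, where $R$ is rational and $|R|=1$ on the line.*

*(ii) Let $V$ be entire, with $V=o(|p|)$ for $\mathrm{Re}\,p\ge\mu$ and $\mathrm{Re}(\bar HV)=0$ on the line. Then $V=RH$, where $R$ is rational, finite at infinity and imaginary on the line.*

*Proof.* The function $H$ is entire. The integral in Eq. (3) tends to zero as $|p|\to\infty$ in the half-plane $\mathrm{Re}\,p\ge\mu$. By (C2), $|H|$ therefore lies between two positive constants outside a bounded part of the half-plane, and $H$ has finitely many zeros in it. The same holds when $F_2=r_2$, since the second term of Eq. (3) is then absent.

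(i) By analyticity $\tilde J=J$ for all real $q$, so $H$ and $\tilde H$ have the same zeros on the line, with the same multiplicities. Divide each function by $\prod_k(p-p_k)/(p+\bar p_k-2\mu)$, taken over its zeros in the open half-plane. The ratio of the two results and its reciprocal are bounded and analytic in the half-plane, with modulus one on the line. By the Phragmén–Lindelöf principle the ratio is constant.

(ii) The meromorphic function $R=V/H$ is imaginary on the line, so $R(2\mu-\bar p)=-\overline{R(p)}$. It has finitely many poles and is $o(|p|)$ in one half-plane, hence in both. It is therefore rational and finite at infinity. ∎

Write $R=\rho+cp^{-m}+O(p^{-m-1})$ at infinity, with $m\ge1$. In case (i), $|\rho|=1$. In case (ii), $\rho$ is imaginary. In case (ii), and in case (i) with $\rho=1$, letting $q\to\infty$ on the line gives $\mathrm{Re}(c\,i^{-m})=0$. Thus

$$c\text{ is real for odd }m,\qquad c\text{ is imaginary for even }m.\tag{10}$$

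For a function $v$ that is constant beyond $t$, let $\check v(u)=v(t-u)-v(\infty)$.

**Lemma 2.** *Let $v$ be locally square integrable and constant beyond some $T\ge t$. Suppose $H[v]=RH[\psi]$, with $R$ rational and expanded as above. Then $v$ is constant beyond $t$, continuous on $[0,t]$, and*

$$v(z)-\rho\psi(z)=c\,\psi(0)\frac{z^m}{m!}+o(z^m)\qquad(z\to0).\tag{11}$$

*If $\check\psi(u)=g\,u^l/l!+o(u^l)$ as $u\to0$, then also*

$$\check v(u)-\rho\check\psi(u)=(-1)^mc\,g\frac{u^{m+l}}{(m+l)!}+o(u^{m+l}).\tag{12}$$

*Proof.* The function $R-\rho$ is the Laplace transform of an exponential polynomial $K(z)=cz^{m-1}/(m-1)!+O(z^m)$. Hence $v=\rho\psi+K*\psi$, which gives the continuity and Eq. (11).

Next, set $v=0$ for $z<0$. The Laplace transform of $u\mapsto v(T-u)-v(\infty)$ at $\lambda>0$ equals $-\lambda^{-1}e^{-\lambda T}H[v](-\lambda)$. The same formula holds for $\psi$. These two functions of $u$ are therefore related by a convolution of the same kind, with $R(-\lambda)$ in place of $R(p)$. The one formed from $\psi$ vanishes for $u<T-t$, so the one formed from $v$ does too. We may thus take $T=t$, and Eq. (12) follows as before. ∎

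## APPENDIX 2: PROOFS OF THEOREMS 1 AND 2

**Theorem 1.** Lemma 1 gives $\tilde H_n=R_nH_n$. Since $D_1\ne0$ and $\tilde D_1\neq0$ by (C3), the amplitudes $\psi_1$ and $\tilde\psi_1$ jump at $t$ and $\tilde t$. Lemma 2, applied in both directions, gives $\tilde t=t$.

At the surface, Eq. (11) gives $\tilde F_n(0)=\rho_nF_n(0)$. The numbers $\tilde F_1(0)$ and $F_1(0)$ have equal moduli, equal imaginary parts and negative real parts. Hence $\tilde x(0)=x(0)$ and $\rho_1=\rho_2=1$.

At the interface, Eq. (12) with $l=0$ gives $\tilde D_ne^{-in\tilde\Phi}=D_ne^{-in\Phi}$. Taking moduli,

$$[\tilde x(t)-x(t)]\,[\tilde x(t)+x(t)+2\,\mathrm{Re}\,d_n]=0\qquad(n=1,2).$$

By (C3), $\tilde x(t)=x(t)$, and then $e^{i\tilde\Phi}=e^{i\Phi}$.

Suppose that $R_1$ and $R_2$ are not both identically 1. Let $m$ be the lowest order at which their coefficients $c_1,c_2$ are not both zero. We have

$$\tilde\psi_n/\psi_n=(1+\delta x/F_n)\,e^{-in\,\delta\varphi},$$

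where $\delta x=\tilde x-x$ and $\delta\varphi=\tilde\varphi-\varphi$ vanish at both faces, the latter modulo $2\pi$. Take logarithms and compare with Eq. (11). Since $\mathrm{Re}(1/F_1)\ne0$, the real part for $n=1$ shows that $\delta x=\xi z^m/m!+o(z^m)$ for some real $\xi$. The imaginary part then gives $\delta\varphi=\eta z^m/m!+o(z^m)$ for some real $\eta$.

The same reasoning with Eq. (12) gives real coefficients $\xi',\eta'$ at the interface, into which we absorb $(-1)^m$. For $n=1,2$ we obtain

$$\frac{\xi}{F_n(0)}-in\eta=c_n,\qquad \xi'-in\eta'F_n(t)=c_nD_n.\tag{13}$$

If $m$ is odd, both $c_n$ are real by Eq. (10), so $\xi\,\mathrm{Im}[1/F_n(0)]=n\eta$ for both $n$. The two imaginary parts have opposite signs by (C1). Hence $\xi=\eta=0$ and $c_1=c_2=0$.

If $m$ is even, both $c_n$ are imaginary, so $\xi=0$ and $c_n=-in\eta$. The second relation in Eq. (13) becomes $\xi'=in[\eta'r_n+(\eta'-\eta)D_n]$. Equating the cases $n=1$ and $n=2$,

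$$\eta'(2r_2-r_1)+(\eta'-\eta)(2D_2-D_1)=0.$$

By (C4), $\eta'=\eta=0$, and again $c_1=c_2=0$.

Both cases contradict the choice of $m$, so $\tilde\psi_n=\psi_n$. The equality $|\tilde F_1|=|F_1|$ and (C1) give $\tilde x=x$. Then $\tilde\varphi=\varphi$ by continuity. ∎

**Theorem 2(a).** Now $\psi=e^{-2i\varphi}$ and $\tilde\psi$ both have modulus one and equal 1 at $z=0$, so $\rho=1$. Suppose $R\not\equiv1$, and choose $m$ with $c\ne0$. Equation (11) and $|\tilde\psi/\psi|=1$ force $\mathrm{Re}\,c=0$. By Eq. (10), $m$ is even.

Write $\psi(t-u)=\psi(\infty)e^{i\theta(u)}$, where $\theta=2\kappa(t)u+o(u)$. Put $\omega=\tilde\psi(\infty)/\psi(\infty)-1$. Equation (12) with $l=1$ gives

$$\frac{\tilde\psi(t-u)}{\psi(\infty)}=e^{i\theta}+\omega+2ic\,\kappa(t)\frac{u^{m+1}}{(m+1)!}+o(u^{m+1}).\tag{14}$$

The left side has modulus one, $|1+\omega|=1$, and $m+1\ge3$. Hence

$$(\cos\theta-1)\,\mathrm{Re}\,\omega+\sin\theta\,\mathrm{Im}\,\omega=O(u^3).$$

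Because $\theta$ is of exact order $u$, this gives first $\mathrm{Im}\,\omega=0$ and then $\mathrm{Re}\,\omega=0$. But $ic\,\kappa(t)$ is real and nonzero, so the right side of Eq. (14) cannot have modulus one for small $u>0$. Therefore $R\equiv1$ and $\tilde\kappa=\kappa$ almost everywhere. ∎

**Theorem 2(b).** We have $\tilde\varphi=\varphi$ by part (a), and $\tilde t=t$ as in Theorem 1. Lemma 2 for $n=1$ gives $\tilde F_1(0)=\rho F_1(0)$ and $\tilde D_1=\rho D_1$. Subtracting,

$$r_1+\Delta\tilde x=\rho\,(r_1+\Delta x).$$

By (C1), $\Delta\tilde x=\Delta x$ and $\rho=1$. Thus $\tilde F_1-F_1$ vanishes at $z=0$. Its imaginary part is constant, so it is real throughout the layer. Equation (11) then shows that $cF_1(0)$ is real. By Eq. (10), $c$ is real or imaginary, whereas by (C1), $F_1(0)$ is neither. Hence $c=0$ at every order and $\tilde F_1=F_1$. ∎

## APPENDIX 3: PROOF OF THEOREM 3

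We use the usual compactness method for stability estimates. Write $Lw=\int_0^tw\,e^{-(\mu+iq)z}dz$.

**Lemma 3.** *Let $w_k\to w$ weakly in $L^2(0,t)$, and let bounded functions $M_k(q)$ converge uniformly to $M$. Suppose that $M-\sigma(q)(A+Be^{iqt})\to0$ as $|q|\to\infty$, where $\sigma=\pm1$ and $|A|>|B|$. If $\|\mathrm{Re}(M_kLw_k)\|\to0$, then $\mathrm{Re}(MLw)=0$. If also $w=0$, then $\|w_k\|\to0$.*

*Proof.* The first claim follows by taking weak limits. If $w=0$, then $Lw_k\to0$ pointwise, while staying bounded uniformly and in $L^2$. Its product with any bounded function vanishing at infinity therefore tends to zero in $L^2$. It follows that $\|\mathrm{Re}[(A+Be^{iqt})Lw_k]\|\to0$.

Each of $ALw_k$ and $Be^{iqt}Lw_k$ is orthogonal to its complex conjugate, because their inverse transforms lie on opposite half-lines. By Plancherel's theorem and the triangle inequality, the last norm is at least $\sqrt\pi\,(|A|-|B|)\,e^{-\mu t}\|w_k\|$. ∎

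*The lattice parameter.* Suppose that a sequence of layers has $\epsilon_k=\|\kappa_k-\kappa\|>0$ and $\|J_{2,k}-J_2\|/\epsilon_k\to0$. By Helly's selection theorem, a subsequence of $\kappa_k$ converges in $L^2$. Its limit has the scan $J_2$, and so equals $\kappa$ by Theorem 2(a). Hence $H_k\to H$ uniformly on the line.

Put $\chi_k=2(\varphi_k-\varphi)/\epsilon_k$ and $v_k=(\psi_k-\psi)/\epsilon_k$. Since $\|\chi_k'\|=2$, a further subsequence has $\chi_k\to\chi$ and $v_k\to v=-i\chi\psi$ uniformly. Moreover

$$w_k=v_k'=-i\chi_k'\psi_k-2i\kappa v_k\to v'\quad\text{weakly}.$$

We have $(J_{2,k}-J_2)/\epsilon_k=\mathrm{Re}[(\bar H_k+\bar H)Lw_k]$. Lemma 3 applies with $A=2$ and $B=0$, and Lemma 1(ii) then gives $H[v]=RH$. Here $\rho=0$, because $v(0)=0$.

If $R\not\equiv0$, choose $m$ with $c\ne0$. Equation (11) makes $c$ imaginary, so $m$ is even. Divide Eq. (12) by $\psi(t-u)$ and take real parts:

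$$\chi(t)\sin\theta(u)=2ic\,\kappa(t)\frac{u^{m+1}}{(m+1)!}+o(u^{m+1}).$$

The left side is either zero or of exact order $u$, while the right side is of exact order $u^{m+1}$. This is impossible, so $v=0$. Lemma 3 now gives $\|w_k\|\to0$, whereas the formula for $w_k$ gives $\|w_k\|\to2$. This contradiction proves $\|\tilde\kappa-\kappa\|\le C\|\tilde J_2-J_2\|$.

*The concentration.* Suppose that $\epsilon_k=\|F_{1,k}-F_1\|>0$ and that the bracket in Eq. (4) is $o(\epsilon_k)$. By the estimate just proved, $\|\kappa_k-\kappa\|=o(\epsilon_k)$. Helly's theorem and Theorem 2(b) give a subsequence with $F_{1,k}\to F_1$ uniformly and $F_{1,k}'\to F_1'$ in $L^2$. Hence $H_k\to H$ uniformly on the line.

Let $w_k=(\psi_k-\psi)/\epsilon_k$ on $[0,t]$. Then

$$w_k=\frac{(F_{1,k}-F_1)\,e^{-i\varphi}}{r_1\epsilon_k}+o(1)$$

uniformly, so $\|w_k\|\to1/|r_1|$. In the substrate the same difference quotient is a constant that tends to zero, and its contribution vanishes in the weighted norm. A subsequence of $w_k$ converges weakly to $w=Ge^{-i\varphi}/r_1$, where $\mathrm{Im}\,G$ is constant.

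Apply Lemma 3 with $M_k=p(\bar H_k+\bar H)/\langle q\rangle$ and $\sigma=\mathrm{sign}\,q$. The condition $|A|>|B|$ follows from (C2). Extending $w$ by zero beyond $t$, Lemma 1(ii) gives $H[w]=RH$ with $\rho$ imaginary.

By Lemma 2, $G(0)=\rho F_1(0)$ and $G(t)=\rho D_1$. Their difference $\rho(r_1+\Delta x)$ must be real, so $\rho=0$ by (C1). Then $G$ is real, and the last step of Theorem 2(b) gives $R\equiv0$. Thus $w=0$, and Lemma 3 contradicts $\|w_k\|\to1/|r_1|$. This proves Eq. (4).

*Finite range.* Uniformly over the class, $J_1$ is bounded, and integration by parts in Eq. (3) gives $J_2-1=O(1/|q|)$. The region $|q|>Q$ therefore contributes $O(Q^{-1/2})$ to each norm in Eq. (4). ∎
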